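# Efficient estimation of a degenerate diffusion when the sampling step tends to zero arbitrarily slowly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gloter and Yoshida proved asymptotic normality and convergence of moments for adaptive estimators of a degenerate diffusion observed at $n$ times with step $h$, assuming $nh^2\to0$. We remove this condition entirely, with no new assumption on the model. An iterated correction of their estimators is asymptotically normal whenever $h\to0$ and $nh\to\infty$, and all its moments converge if $nh$ grows polynomially. We also prove local asymptotic normality of the exact experiment, which shows that the three rates and the limiting covariance are optimal.

## 1. Introduction

Consider the process $Z=(X,Y)$ in $\mathbb R^d=\mathbb R^{d_X}\times\mathbb R^{d_Y}$ given by
$$dX_t=A(Z_t,\theta_2)\,dt+B(Z_t,\theta_1)\,dw_t,\qquad dY_t=H(Z_t,\theta_3)\,dt, \tag{1}$$
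where $w$ is a multidimensional Brownian motion. We observe $z_j=Z_{jh}$ for $0\le j\le n$, where
$$h=h_n\to0,\qquad T=nh\to\infty. \tag{2}$$
Put $\Lambda_h=\operatorname{diag}(I,h^{1/2}I,h^{-1/2}I)$ and $a_n=n^{-1/2}\Lambda_h^{-1}$. Thus $a_n$ contains the rates $n^{-1/2}$, $(nh)^{-1/2}$ and $(h/n)^{1/2}$ of $\theta_1,\theta_2,\theta_3$.

### Previous results

* Gloter and Yoshida [GY, Theorem 7.1] prove that their adaptive quasi-maximum likelihood and quasi-Bayesian estimators, normalized by $a_n$, converge with all moments to a normal law $\mathsf N(0,\Gamma^{-1})$. They assume $nh^2\to0$ and $nh\ge n^{\epsilon_0}$ for some $\epsilon_0>0$.
* Iguchi, Beskos and Graham [IBG] obtain asymptotic normality under $nh^3\to0$.
* Iguchi and Beskos [IB] obtain asymptotic normality under $nh^p\to0$ for any fixed $p$. This is the weakest design condition I know of for (1). Their contrast and their smoothness assumptions depend on $p$. They also treat a more degenerate class, not considered here.
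* For degenerate diffusions, Gloter and Gobet [GG] and Fukasawa and Ogihara [FO] prove local asymptotic mixed normality for the diffusion parameter on a fixed time interval.
* For *elliptic* ergodic diffusions, Gobet [G] proves local asymptotic normality (LAN), and Sørensen [S] obtains efficient martingale estimating functions in dimension one under (2) alone. Nguyen [Ng] proves efficiency and moment convergence of the multivariate exact maximum likelihood estimator when $h$ decays polynomially.

### What is new

Under the model assumptions of [GY], we prove the following.

1. **Asymptotic normality under (2) alone.** This covers $h=1/\log n$, for which $nh^p\to\infty$ for every $p$. We need one state derivative of $A$ and two of $B$ and $H$, whatever the design.
2. **Convergence of all moments with no rate condition on $h\to0$.** Here we keep the lower bound $nh\ge n^{\epsilon_0}$ of [GY].
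3. **LAN and efficiency for all three parameters under (2) alone.** To my knowledge this is new even when $nh^2\to0$. It shows that the covariance in [GY] is the efficiency bound.

The price is computational: the correction uses one-step expectations of explicit bounded functions, which in general must be evaluated numerically.

### Method

The estimator combines martingale estimating functions [BS, S] with Le Cam's scoring method, iterated as in [KU]. We use Malliavin weights as in [G], and quadratic-mean regularity in place of density bounds as in [FO]. Bounding a Hellinger distance by a Malliavin weight is also a known device; see [C, AG].

The main difficulty is that $1/n$ may be smaller than every power of $h$, so events of probability $O(h^q)$ cannot be discarded. Moreover, the assumptions give no moment bounds for the derivative of the flow, and they allow explosion when $\theta\ne\theta^*$. We split the paths according to their size and integrate by parts on a different time grid for each size.

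## 2. Assumptions and main theorem

Let $\Theta=\Theta_1\times\Theta_2\times\Theta_3$ be a product of bounded open domains containing the true value $\theta^*$. As in [GY], assume the Sobolev inequality
$$\sup_\Theta|f|\le K(\|f\|_{L^p(\Theta)}+\|\partial_\theta f\|_{L^p(\Theta)}),\qquad p>\dim\Theta .$$
A star denotes evaluation at $\theta^*$. We write $\partial_i=\partial_{\theta_i}$ and $Q[x]=x^\top Qx$. Put $C=BB^\top$, $V=H_xCH_x^\top$, and
$$\Sigma_s=\begin{pmatrix}B\\(1-s)H_xB\end{pmatrix},\qquad
S=\int_0^1\Sigma_s\Sigma_s^\top ds=\begin{pmatrix}C&\frac12CH_x^\top\\ \frac12H_xC&\frac13V\end{pmatrix}.$$

**(A1)** The derivatives $\partial_z^i\partial_\theta^j$ of $A$ (for $i\le1$, $j\le3$) and of $B,H$ (for $i\le2$, $j\le3$) extend continuously to $\mathbb R^d\times\overline\Theta$. They have polynomial growth in $z$, uniformly in $\theta$.

**(A2)** Under $\theta^*$, $Z$ is stationary and exponentially $\alpha$-mixing, with marginal law $\nu$. The function $|z|+\sup_{\theta\in\overline\Theta}|S(z,\theta)^{-1}|$ belongs to every $L^p(\nu)$, $p<\infty$.

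**(A3)** There is $\kappa>0$ such that $\int\mathcal K_i\,d\nu\ge\kappa|\theta_i-\theta_i^*|^2$ on $\Theta_i$ for $i=1,2,3$, with $\theta_1=\theta_1^*$ when $i=2,3$. Here
$$\mathcal K_1=\tfrac12\Big\{\operatorname{tr}(C^{-1}C^*)-d_X+\log\frac{\det C}{\det C^*}\Big\},\quad
\mathcal K_2=\tfrac12C^{-1}[A-A^*],\quad \mathcal K_3=6V^{-1}[H-H^*].$$

These assumptions follow from those of [GY, Theorem 7.1]. The integrability of $\sup_\theta|S^{-1}|$ is [GY, Lemma 9.1]. Their condition [A3](i′) uses $\mathcal K_1$ plus the analogous Gaussian divergence for $V$. That second divergence is at most $\mathcal K_1$ by the data-processing inequality, so their condition implies ours.

### The Gaussian score

For $z=(x,y)$ and $z'=(x',y')$, let
$$\xi_\theta(z,z')=\big(h^{-1/2}(x'-x),\ h^{-3/2}(y'-y-hH(z,\theta_3))\big).$$
For a direction $e=(e_1,e_2,e_3)$, write $\dot A=\partial_2A\,e_2$, $\dot H=\partial_3H\,e_3$ and $\bar m=(\dot A,\frac12H_x\dot A+\dot H)$. A dot on $B,C,V,\Sigma$ or $S$ denotes the derivative in $\theta_1$ in direction $e_1$. Define the vector $\ell(z,\theta,\xi)$ by
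$$e\cdot\ell=\tfrac12\big\{(S^{-1}\dot SS^{-1})[\xi]-\operatorname{tr}(S^{-1}\dot S)\big\}+\xi^\top S^{-1}\bar m. \tag{3}$$
The last term equals $\dot A^\top C^{-1}\xi^x+12\dot H^\top V^{-1}(\xi^y-\frac12H_x\xi^x)$.

If $\xi\sim\mathsf N(0,S)$, then $\xi^x$ and $\xi^y-\frac12H_x\xi^x$ are independent, with covariances $C$ and $V/12$. Hence $\ell$ is centred, and its covariance $\mathcal I(z,\theta)$ is given by
$$\mathcal I[e]=\tfrac12\operatorname{tr}\{(C^{-1}\dot C)^2\}+\tfrac12\operatorname{tr}\{(V^{-1}\dot V)^2\}+C^{-1}[\dot A]+12V^{-1}[\dot H].$$
The matrix $\Gamma=\int\mathcal I^*d\nu$ is the matrix $\operatorname{diag}(\Gamma_{11},\Gamma_{22},\Gamma_{33})$ of [GY]. Taking Hessians at $\theta_i^*$ in (A3) shows that it is positive definite.

### The pilot estimator

We use Steps 1–3 of [GY]. Put $\xi_j=\xi_\theta(z_{j-1},z_j)$ and $L_H=H_xA+\frac12\sum_{a,b}C_{ab}\partial_{x_a}\partial_{x_b}H+H_yH$. With coefficients evaluated at $z_{j-1}$, let
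$$\mathbb H_1=-\tfrac12\sum_j\{C^{-1}[\xi_j^x]+\log\det C\},\qquad
\mathbb H_2=-\tfrac12\sum_jC^{-1}[\xi_j^x-\sqrt hA],$$
$$\mathbb H_3=-\tfrac12\sum_j\big\{S^{-1}[\xi_j-\sqrt h(A,\tfrac12L_H)]+\log\det S\big\}.$$
For $i=1,2,3$ in turn, substitute the earlier estimators into $\mathbb H_i$. Let $\tilde\theta_i$ be either a measurable maximizer on $\overline\Theta_i$ or the mean of the density proportional to $e^{\mathbb H_i}\varpi_i$. The prior $\varpi_i$ is bounded above and away from zero. A mean outside $\Theta_i$ is replaced by a fixed point of $\Theta_i$.

### The corrected estimator

Let $P_h^\theta$ be the transition kernel of (1), with a cemetery state after explosion. Define, componentwise,
$$g_\theta(z,z')=h^{-1/4}\tanh\big(h^{1/4}\ell(z,\theta,\xi_\theta(z,z'))\big),$$
and set $g_\theta=0$ at the cemetery. Write $P_h^\theta g(z)=\int g(z,z')P_h^\theta(z,dz')$, and put
$$\Psi_n(\theta)=\frac1n\sum_{j=1}^n\big\{g_\theta(z_{j-1},z_j)-P_h^\theta g_\theta(z_{j-1})\big\},\qquad
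\hat\Gamma=\frac1n\sum_{j=1}^n\mathcal I(z_{j-1},\tilde\theta).$$
Starting from $\theta^{(0)}=\tilde\theta$, iterate
$$\theta^{(k+1)}=\theta^{(k)}+\Lambda_h^{-1}\hat\Gamma^{-1}\Psi_n(\theta^{(k)}). \tag{4}$$
If a step is undefined or leaves $\Theta$, keep the previous value. Set $\hat\theta_n=\theta^{(k_n)}$ with $k_n=\lceil\log_2n\rceil+2$.

Let $\mathbb P^n_\theta$ be the law of $(z_0,\dots,z_n)$ with initial law $\nu$ and kernel $P_h^\theta$. Likelihoods are thus conditional on $z_0$. A likelihood ratio means the density of the absolutely continuous part.

**Theorem.** Assume (A1)–(A3) and (2). Let $\Delta_n=\sqrt n\,\Psi_n(\theta^*)$ and $\mathsf Z\sim\mathsf N(0,\Gamma^{-1})$. Then $\Delta_n\Rightarrow\mathsf N(0,\Gamma)$ under $\theta^*$, and the following hold for each choice of pilot.

**(a)** $a_n^{-1}(\hat\theta_n-\theta^*)=\Gamma^{-1}\Delta_n+o_P(1)\Rightarrow\mathsf Z$.

**(b)** If $nh\ge n^{\epsilon_0}$ for some $\epsilon_0>0$ and all large $n$, then
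$$E f\big(a_n^{-1}(\hat\theta_n-\theta^*)\big)\to Ef(\mathsf Z)$$
for every continuous $f$ of polynomial growth.

**(c)** For every bounded sequence $u_n$,
$$\log\frac{d\mathbb P^n_{\theta^*+a_nu_n}}{d\mathbb P^n_{\theta^*}}=u_n\cdot\Delta_n-\tfrac12\Gamma[u_n]+o_P(1).$$

**(d)** The estimator $\hat\theta_n$ is regular and efficient. For every bounded continuous symmetric bowl-shaped loss $\mathcal L\ge0$ and every estimator sequence $\check\theta_n$,
$$\lim_{r\to\infty}\liminf_n\sup_{|u|\le r}\mathbb E^n_{\theta^*+a_nu}\mathcal L\big(a_n^{-1}(\check\theta_n-\theta^*)-u\big)\ge E\mathcal L(\mathsf Z),$$
with equality for $\hat\theta_n$.

## 3. Preliminaries

Constants $K$ and exponents $c$ may change from line to line. They never depend on $n,h,z$, the parameter, or the truncation level $R$ introduced below. We assume $h\le1\le T$.

### A size function

By (A1), for $k\ge1$ large and $c_0\in(0,1]$ small, the function
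$$\varrho(z)=c_0(1+|z|)^{-k}\min\Big\{1,\min_{\theta\in\overline\Theta}\lambda_{\min}S(z,\theta)\Big\}$$
is 1-Lipschitz. Put $N=1/\varrho\in[1,\infty]$. Then $|z|\le N(z)$, and $N\in L^p(\nu)$ for all $p$. All derivatives in (A1), and the matrices $S^{-1},C^{-1},V^{-1}$, are bounded by $KN^c$.

Under the stationary law, $\sup_{t\le1}N(Z_t)$ has all moments. Indeed, a grid of mesh $\epsilon^4$ gives, for every $q$,
$$P\Big(\inf_{t\le1}\varrho(Z_t)\le\epsilon\Big)\le\lceil\epsilon^{-4}\rceil\Big\{\nu(\varrho\le2\epsilon)+P\Big(\sup_{t\le\epsilon^4}|Z_t-Z_0|>\epsilon\Big)\Big\}=O(\epsilon^q),$$
by the Burkholder–Davis–Gundy (BDG) inequality.

We write $\mathcal N=\mathcal N(z)$ for a function of the form $K E_z^{\theta^*}\sup_{t\le1}N(Z_t)^q$, where $K$ and $q$ may change from line to line. These functions belong to every $L^p(\nu)$, and a product of two is bounded by a third. We only consider starting points at which they are all finite. Such points have full $\nu$-measure.

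### Averages

An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(T^{-q})$ for every $q$. A sequence bounded in every $L^p$ is at most $T^{1/4}$ w.o.p.

Call an array of $\mathcal F_{jh}$-measurable variables $f_j$ *tame* if, for each $p$,
$$E[|f_j|^p\mid\mathcal F_{(j-1)h}]\le\mathcal N(z_{j-1})\quad\text{uniformly in }n,j.$$
We use three standard facts.

**(F1)** For even $p$,
$$\Big\|n^{-1}\sum_jf(z_{j-1})-\nu(f)\Big\|_p\le KT^{-1/2}\|f\|_{L^{2p}(\nu)}.$$
To see this, group the terms into blocks of length $\lceil1/h\rceil$ and apply Rosenthal's inequality for mixing sequences [D, §1.4].

**(F2)** If $(f_j)$ is tame, then $n^{-1}\sum_j|f_j|\le K$ w.o.p. Apply Burkholder's inequality to the conditionally centred terms, and (F1) to $\mathcal N$.

**(F3)** By the Sobolev inequality, the rate in (F1) holds uniformly in $\theta$ if $|f|+|\partial_\theta f|\le KN^c$. Similarly, suppose $f_j(\theta)$ are martingale differences and $\sup_\theta(|f_j|+|\partial_\theta f_j|)$ is tame. Then $\sup_\theta|n^{-1/2}\sum_jf_j(\theta)|$ is bounded in every $L^p$.

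Taylor's formula and BDG give
$$\xi_{\theta^*}(z_{j-1},z_j)=G_j+\sqrt h\,\rho_j,\qquad \xi^x_j=G_j'+\sqrt hA^*(z_{j-1})+h\rho_j'. \tag{5}$$
Here
$$G_j=h^{-1/2}\int_{(j-1)h}^{jh}\Sigma^*_{t/h-j+1}(z_{j-1})\,dw_t,\qquad G'_j=h^{-1/2}\int_{(j-1)h}^{jh}B^*(Z_t)\,dw_t .$$
The arrays $G_j,G'_j,\rho_j,\rho'_j$ are tame, and $G_j$ is conditionally $\mathsf N(0,S^*(z_{j-1}))$.

### Hellinger distance

For finite measures, let $d_H(\mu,\mu')=\|\sqrt{d\mu}-\sqrt{d\mu'}\|_{L^2}$. Its square, and hence $d_H$ itself, is subadditive under sums of measures.

**Lemma 1.** Let $(\mu_s)_{0\le s\le1}$ be a measurable family of subprobability measures on $\mathbb R^d$. Suppose that
$$|\mu_t(f)-\mu_s(f)|\le\gamma\int_s^t\mu_r(f^2)^{1/2}dr$$
for all $s<t$ and bounded Borel $f$. Then $d_H(\mu_0,\mu_1)\le\gamma/2$.

*Proof.* The family is continuous in total variation. It therefore has jointly measurable densities $p_s$ with respect to $\lambda=\int_0^1\mu_r\,dr$.

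Put $q_s=\epsilon^{-1}\int_s^{s+\epsilon}p_r\,dr$. Jensen's inequality gives $|\int f\,\partial_sq_s\,d\lambda|\le\gamma(\int f^2q_s\,d\lambda)^{1/2}$. By duality, $\int(\partial_sq_s)^2/(q_s+\epsilon')\,d\lambda\le\gamma^2$ for every $\epsilon'>0$. Minkowski's inequality then gives
$$\|\sqrt{q_{1-\epsilon}+\epsilon'}-\sqrt{q_0+\epsilon'}\|_{L^2(\lambda)}\le\gamma/2 .$$
Let $\epsilon'\to0$ and then $\epsilon\to0$. ∎

## 4. A localized integration by parts

Let $\mathcal B\subset\Theta$ be a product of closed balls of radius $r_0$ centred at the $\theta_i^*$. Fix $\phi\in C_c^\infty(\mathbb R^d)$ equal to 1 on $\{|z|\le2\}$. For $R\ge1$, the *$R$-truncated equation* is (1) with all coefficients multiplied by $\phi(z/R)$. Choose $L=KR^c\ge R$ to bound these coefficients and their derivatives listed in (A1).

We write $D$ for the Malliavin derivative, $D_uF=\langle DF,u\rangle$, and $\delta$ for the divergence, so that $E[D_uF]=E[F\delta(u)]$. We use the standard differentiability results for equations with $C_b^1$ coefficients and for linear equations [Nu, §2.2].

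If $\mathsf k$ is adapted and $\zeta\in\mathbb D^{1,8}$, then $\delta(\zeta\mathsf k)=\zeta\delta(\mathsf k)-D_{\mathsf k}\zeta$, where $\delta(\mathsf k)$ is the Itô integral [Nu, §1.3]. Consequently
$$\|\delta(\zeta\mathsf k)\|_4\le K\|\zeta\|_{1,8}\,\big\|\,|\mathsf k|_{L^2[0,1]}\big\|_8. \tag{6}$$

**Lemma 2.** Let $\tau\le L^{-2}$, $N(z)\le R$ and $\theta\in\mathcal B$. Let $Z$ solve the $R$-truncated equation on $[0,\tau]$ from $z$, and let $\dot Z$ be its parameter derivative in direction $\Lambda_\tau^{-1}e$. Work on the Wiener space of $\beta_s=\tau^{-1/2}w_{\tau s}$, $0\le s\le1$. Put
$$G=\int_0^1\Sigma_s(z,\theta)\,d\beta_s,\qquad \mathcal E=\Big\{\sup_{t\le\tau}N(Z_t)\le R\Big\}.$$
There is $u\in\operatorname{Dom}\delta$, with all moments, such that $\Xi=\dot Z-D_uZ$ satisfies $\Xi_\tau=0$ on $\mathcal E$, and
$$\Big\|1_{\mathcal E}\sup_{t\le\tau}|\Xi_t|\Big\|_4\le KR^c|e|,\qquad
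\|\delta(u)-e\cdot\ell(z,\theta,G)\|_4\le KR^c\sqrt\tau\,|e|. \tag{7}$$
Also $\|\xi_\theta(z,Z_\tau)-G\|_4\le KR^c\sqrt\tau$, where $\xi_\theta$ is formed with step $\tau$.

*Proof.* The last assertion follows from Taylor's formula and BDG, as in (5). For the rest we may take $|e|=1$, since the construction is linear in $e$.

*Step 1: the linearized equation.* Put $\Pi_\tau=\operatorname{diag}(\tau^{1/2}I_{d_X},\tau^{3/2}I_{d_Y})$ and $\sigma=\binom B0$, with columns $\sigma^i$. For adapted $u$, the process $U_s=\Pi_\tau^{-1}(\dot Z-D_uZ)_{\tau s}$ starts at 0 and solves
$$dU=\{(\mathsf A+\mathsf A')U+m-\sigma u\}\,ds+\sum_i(\mathsf B^iU+\dot\sigma^i)\,d\beta^i. \tag{8}$$
The coefficients, evaluated at $Z_{\tau s}$, are
$$\mathsf A=\begin{pmatrix}0&0\\H_x&\tau H_y\end{pmatrix},\quad
\mathsf A'=\binom{\sqrt\tau A_z\Pi_\tau}{0},\quad
\mathsf B^i=\partial_z\sigma^i\,\Pi_\tau,\quad m=\binom{\dot A}{\dot H},\quad\dot\sigma=\binom{\dot B}0 .$$
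The term $\mathsf A'$ need not be differentiable, so we absorb it into the control. Set
$$\mathsf b_s=1_{\{N(Z_{\tau s})\le R\}}\sqrt\tau\,B^\top C^{-1}A_z\Pi_\tau .$$
Then $|\mathsf b|\le KR^c\sqrt\tau$, and $\sigma\mathsf b=\mathsf A'$ as long as $N(Z_{\tau s})\le R$.

Let $\eta$ solve (8) with $\mathsf A'$ and $u$ deleted. Let $J$ solve $dJ=\mathsf AJ\,ds+\sum_i\mathsf B^iJ\,d\beta^i$ with $J_0=I$, and put
$$\mathcal R[\mathsf k]_s=J_s\int_0^sJ_r^{-1}\sigma_r\mathsf k_r\,dr .$$
For adapted $\mathsf k$, uniqueness for linear equations up to the exit time gives, on $\mathcal E$,
$$\Pi_\tau^{-1}(\dot Z-D_{\mathsf b\eta}Z)_{\tau s}=\eta_s,\qquad \Pi_\tau^{-1}D_{\mathsf k-\mathsf b\mathcal R[\mathsf k]}Z_{\tau s}=\mathcal R[\mathsf k]_s.$$
The second identity is pathwise linear in $\mathsf k$. It therefore extends to finite linear combinations of adapted processes with random coefficients. For such $\mathsf k$,
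$$u=\mathsf k+\mathsf b(\eta-\mathcal R[\mathsf k])\quad\Longrightarrow\quad \Pi_\tau^{-1}\Xi_{\tau s}=\eta_s-\mathcal R[\mathsf k]_s\ \text{ on }\mathcal E. \tag{9}$$

*Step 2: freezing the coefficients.* Call a variable *moderate* if each of its $\mathbb D^{1,p}$ norms is at most $KR^c$, and *small* if each is at most $KR^c\sqrt\tau$. Here the constants may depend on $p$.

Since $\tau\le L^{-2}$, BDG and Gronwall's lemma give
$$\|Z_{\tau s}-z\|_p+\|D_rZ_{\tau s}\|_p\le KL\sqrt\tau .$$
Thus $\mathsf A,\mathsf B^i,m,\sigma,\dot\sigma$ differ by small terms from their frozen values, obtained by putting $Z=z$ and $\tau=0$. A superscript $\circ$ will denote the objects built from the frozen coefficients.

In the norm $|x|+|y|/L$ on $\mathbb R^d$, the operators $\mathsf A$ and $\mathsf B^i$ have norm at most $K$. So Gronwall's lemma in this norm produces no factor exponential in $L$. Apply it to the equations for $J$ and $\eta$, to
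$$dJ^{-1}=-J^{-1}\Big(\mathsf A-\sum_i(\mathsf B^i)^2\Big)ds-\sum_iJ^{-1}\mathsf B^id\beta^i,$$
and to the equations for their Malliavin derivatives. It follows that $J,J^{-1},\eta$ are moderate, uniformly in $s$, and that their suprema have $L^p$ norms at most $KR^c$. Their differences from the frozen versions solve the same linear equations with small forcing terms, so these differences are small.

The frozen objects are explicit. With $\dot G=\int_0^1\dot\Sigma_s\,d\beta_s$,
$$J_s^\circ=\begin{pmatrix}I&0\\sH_x&I\end{pmatrix},\qquad \eta_1^\circ=\bar m+\dot G,\qquad \mathcal R^\circ[\mathsf k]_1=\int_0^1\Sigma_s\mathsf k_s\,ds .$$

*Step 3: nondegeneracy.* Put $\mathcal C_\tau=\int_0^1J_s^{-1}\sigma_s\sigma_s^\top J_s^{-\top}ds$. It differs by a small term from $(J_1^\circ)^{-1}S(J_1^\circ)^{-\top}$. The least eigenvalue $\lambda_0$ of the latter matrix is at least $K^{-1}R^{-c}$.

In the original time and space scales, $J$ is the solution of a linear equation that does not involve $\tau$. Restricting the integral to $[0,\epsilon]$ and rescaling therefore gives
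$$\mathcal C_\tau\ge\Pi_\epsilon\mathcal C_{\epsilon\tau}\Pi_\epsilon\qquad(0<\epsilon\le1).$$
Apply Step 2 with $\epsilon\tau$ in place of $\tau$. For every $p$,
$$P\big(\lambda_{\min}\mathcal C_\tau<\epsilon^3\lambda_0/2\big)\le P\big(\lambda_{\min}\mathcal C_{\epsilon\tau}<\lambda_0/2\big)\le (KR^c\sqrt\epsilon)^p.$$
So all moments of $\mathcal C_\tau^{-1}$ are polynomially bounded in $R$. Since $D\mathcal C_\tau^{-1}=-\mathcal C_\tau^{-1}(D\mathcal C_\tau)\mathcal C_\tau^{-1}$, the matrix $\mathcal C_\tau^{-1}$ is moderate.

*Step 4: the control for the frozen equation.* Put $Q=(\int_0^1\dot\Sigma_s\Sigma_s^\top ds)S^{-1}$ and $\Sigma^\perp=\dot\Sigma-Q\Sigma$. Then $\int_0^1\Sigma^\perp_s\Sigma_s^\top ds=0$ and $\dot S=QS+SQ^\top$. Define
$$\mathsf k_s^\circ=\Sigma_s^\top S^{-1}(\bar m+\dot G)-(\Sigma_s^\perp)^\top S^{-1}G.$$
Then $\mathcal R^\circ[\mathsf k^\circ]_1=\bar m+\dot G=\eta_1^\circ$, and
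$$\begin{aligned}\delta(\mathsf k^\circ)&=G^\top S^{-1}(\bar m+\dot G)-\operatorname{tr}Q-(\dot G-QG)^\top S^{-1}G\\&=G^\top S^{-1}\bar m+G^\top S^{-1}QG-\operatorname{tr}Q=e\cdot\ell(z,\theta,G).\end{aligned}$$
The second term of $\mathsf k^\circ$ does not move the endpoint. It makes the weight a function of $G$ alone, which is what gives the sharp constant.

*Step 5: the exact control.* Put
$$\zeta=\mathcal C_\tau^{-1}J_1^{-1}(\eta_1-\mathcal R[\mathsf k^\circ]_1),\qquad \mathsf k=\mathsf k^\circ+\sigma^\top J^{-\top}\zeta .$$
By Steps 2–4, $\zeta$ is small. By construction, $\mathcal R[\mathsf k]_1=\eta_1$. Define $u$ by (9). Then $\Xi_\tau=0$ on $\mathcal E$, and the first bound in (7) follows from Step 2.

Finally,
$$u-\mathsf k^\circ=\sigma^\top J^{-\top}\zeta+\mathsf b(\eta-\mathcal R[\mathsf k]).$$
This is a finite sum of products of a moderate variable and an adapted process whose moments are polynomially bounded in $R$. Each product contains either $\zeta$ or $\mathsf b$. So (6) gives the second bound in (7). ∎

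We now remove the restriction on the length of the interval. Fix $z$ and $\theta\in\mathcal B$, and put
$$v=\Lambda_h(\theta-\theta^*),\qquad\theta^s=\theta^*+s(\theta-\theta^*),\qquad M=\sup_{t\le h}N(Z_t),$$
with $M=\infty$ on explosion. Let $E_s$ denote expectation for the solution started at $z$ with parameter $\theta^s$. The event $\{M\le R\}$ is the same for the true and the $R$-truncated solutions, and the two solutions agree on it.

**Lemma 3.** For each $R\ge1$ there are variables $W_s$ and $W'_s\ge0$, $0\le s\le1$, such that
$$E_sW_s=0,\qquad\|W_s\|_4+\|W'_s\|_4\le KR^c|v|,$$
and the following holds. If $f$ is bounded and Borel, and $\chi\in C_b^1(\mathbb R)$ vanishes on $[\log R,\infty)$, then
$$\Big|E_t[f\chi]-E_s[f\chi]-\int_s^tE_r[f\chi W_r]\,dr\Big|\le\int_s^tE_r[|f\chi'|W_r']\,dr. \tag{10}$$
Here $f$ is evaluated at $Z_h$, and $\chi,\chi'$ at $\log M$, with value 0 at $\infty$.

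If $h\le L^{-2}$, then $W_s=0$ when $N(z)>R$. When $N(z)\le R$, it is the weight $\delta(u)$ of Lemma 2 with $\tau=h$, $e=v$ and parameter $\theta^s$.

*Proof.* Use the truncated equation. Divide $[0,h]$ into $l=\lceil hL^2\rceil$ blocks $[t_{i-1},t_i]$ of length $\tau=h/l$. The vector $e=\Lambda_\tau(\theta-\theta^*)$ satisfies $|e|\le\sqrt l\,|v|$.

On block $i$, use the control of Lemma 2 started from $Z_{t_{i-1}}$ if $N(Z_{t_{i-1}})\le R$, and the zero control otherwise. Let $u$ be the concatenation of these controls. The starting point of a block does not depend on the noise in that block. Conditioning on the other blocks therefore shows that $u\in\operatorname{Dom}\delta$ and that $W_s=\delta(u)$ is the sum of the block weights.

Let $\Xi=\partial_sZ-D_uZ$, and let $\Phi$ be the linearized flow. On block $i$,
$$\Xi_t=\Phi_t\Phi_{t_{i-1}}^{-1}\Xi_{t_{i-1}}+\Xi_t^{(i)},$$
where $\Xi^{(i)}$ is the variation generated within that block. By induction and Lemma 2, on $\{M\le R\}$ we have $\Xi_{t_i}=0$ for all $i$, and $\Xi=\Xi^{(i)}$ on block $i$. Put $W'_s=R\,1_{\{M\le R\}}\sup_t|\Xi_t|$. Since $l\le KR^c$, the norm bounds follow from (7).

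Now take $f\in C_b^1$. Write $\chi(\log M)=\tilde\chi(\min_t\varrho(Z_t))$, where $\tilde\chi(x)=\chi(-\log x)$, extended by zero for $x\le1/R$. Approximate $\min_t\varrho(Z_t)$ by smooth functions $\varrho_k(Z)$ of finitely many values of the path, each 1-Lipschitz for the uniform norm. Mollified minima over finer and finer grids have this property.

For $F=f(Z_h)\tilde\chi(\varrho_k)$, the chain rule and duality give
$$\partial_sE_sF=E_s\big[FW_s+\tilde\chi(\varrho_k)\nabla f(Z_h)\cdot\Xi_h+f(Z_h)\tilde\chi'(\varrho_k)\,d\varrho_k(\Xi)\big].$$
Integrate in $s$ and let $k\to\infty$. Dominated convergence applies because $\sup_t|\Xi_t|$ is integrable for the truncated equation. The second term vanishes in the limit, since $\Xi_h=0$ on $\{M\le R\}$. Since $|d\varrho_k(\Xi)|\le\sup_t|\Xi_t|$, the third term is bounded in the limit by $|f\chi'|W'_s$.

This proves (10) for $f\in C_b^1$. Each side involves only integrals of $f$ or $|f|$ against finite measures, so (10) extends to bounded Borel $f$. ∎

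## 5. Expansion of one transition

For $b\ge1$, put
$$\mathcal U_h=\{\theta:\ |\theta_1-\theta_1^*|\le b\sqrt h,\ \ |\theta_2-\theta_2^*|\le r_0,\ \ |\theta_3-\theta_3^*|\le bh\}.$$
On this set $|v|\le K\sqrt h$. Constants may now depend on $b$.

**Proposition 4.** For all sufficiently small $h$ and all $\theta,\alpha\in\mathcal U_h$, put $\varepsilon=h^{1/4}+|\theta-\theta^*|+|\alpha-\theta^*|$. Then
$$\big|(P_h^\theta-P_h^{\theta^*})g_\alpha(z)-\mathcal I^*(z)v\big|\le\mathcal N(z)\,\varepsilon|v|, \tag{11}$$
$$4\,d_H^2\big(P_h^\theta(z,\cdot),P_h^{\theta^*}(z,\cdot)\big)\le\mathcal I^*(z)[v]+\mathcal N(z)\,\varepsilon|v|^2. \tag{12}$$

The errors are proportional to $|v|$ and $|v|^2$ however small $v$ is. This is why no relation between $n$ and $h$ beyond (2) will be needed.

*Proof.* Assume $v\ne0$. In this proof, fix $c\ge1$ at least as large as the exponents in the definition of $L$ and in Lemmas 2 and 3.

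Let $\psi=1$ on $(-\infty,0]$, $\psi=0$ on $[1,\infty]$, and $\psi(x)=(1-x)^4/\{x^4+(1-x)^4\}$ in between. Then
$$|\psi'|\le K\{\psi(1-\psi)\}^{3/4}.$$
Put $\psi_k=\psi(\log M-k)$ and $R_k=\exp(k+1)$. With $a=1/(8c)$, let
$$k_0=\lceil a\log(1/h)\rceil,\qquad k_1=\max\{k_0,\lceil2a\log(1/|v|)\rceil\}.$$
Since $|v|\le K\sqrt h$,
$$R_{k_0}\ge h^{-a},\qquad R_{k_1}\ge|v|^{-2a},\qquad R_{k_0}^c\le Kh^{-1/8},\qquad R_{k_1}^c\le K|v|^{-1/4}.$$

*Step 1: tail probabilities under the alternatives.* Let $p_k(s)=E_s(1-\psi_k)$. Apply (10) with $f=1$ and $R=R_k$. Since $W_s$ is centred, $E_s[\psi_kW_s]=-E_s[(1-\psi_k)W_s]$. Hölder's inequality then gives
$$|p_k(t)-p_k(s)|\le KR_k^c|v|\int_s^tp_k(r)^{3/4}dr.$$
At $s=0$ the parameter is $\theta^*$, so Markov's inequality bounds $p_k(0)$. For any fixed $q$, we obtain
$$\pi_k:=\sup_sp_k(s)^{1/4}\le p_k(0)^{1/4}+KR_k^c|v|\le\mathcal NR_k^{-q}+KR_k^c|v|.$$
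Take $q$ large and sum the geometric series, using $R_{k_1}^{2c}|v|\le K|v|^{1/2}\le Kh^{1/4}$. This gives
$$\sum_{k=k_0}^{k_1}R_k^c\pi_k\le\mathcal Nh^{1/4},\qquad
\sum_{k=k_0}^{k_1}R_k^c\pi_k^3\le\mathcal Nh^{3/4},\qquad
\pi_{k_1}\le\mathcal N|v|^{3/4}. \tag{13}$$
The second bound follows by cubing the first.

*Step 2: decomposition of the kernel.* Put $\chi_{k_0}=\psi_{k_0}$, and $\chi_k=\psi_k-\psi_{k-1}$ for $k_0<k\le k_1$. Let $\mu_s^k(f)=E_s[f(Z_h)\chi_k]$. Then $P_h^{\theta^s}(z,\cdot)$ is the sum of the $\mu_s^k$ and a positive remainder of mass at most $\pi_{k_1}^4$.

For $k>k_0$ we have $|\chi_k'|\le K\chi_k^{3/4}$ and $E_s\chi_k\le\pi_{k-1}^4$. By (10) with $R=R_k$,
$$|\mu_t^k(f)-\mu_s^k(f)|\le K\int_s^tE_r\big[|f|\chi_k^{3/4}(|W_r|+W_r')\big]dr.$$
By Hölder's inequality, the integrand is at most
$$KR_k^c|v|\min\big\{\pi_{k-1}\,\mu_r^k(f^2)^{1/2},\ \pi_{k-1}^3\|f\|_\infty\big\}. \tag{14}$$

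From now on, $W_s$ and $Z$ refer to the truncation level $R_{k_0}$. For $k=k_0$, the integrand on the right of (10) satisfies (14) with $\pi_{k_0}$ in place of $\pi_{k-1}$. The main term satisfies
$$|E_s[f\psi_{k_0}W_s]|\le\|W_s\|_2\,\mu_s^{k_0}(f^2)^{1/2}.$$
Deleting $\psi_{k_0}$ from the main term changes it by at most $KR_{k_0}^c|v|\pi_{k_0}^3\|f\|_\infty$.

Apply Lemma 1 to each $\mu^k$ and sum, using (13). The two remainders are at Hellinger distance at most $2\pi_{k_1}^2\le\mathcal Nh^{1/4}|v|$, and each has mass at most $\mathcal Nh|v|$. We obtain
$$2\,d_H\big(P_h^\theta(z,\cdot),P_h^{\theta^*}(z,\cdot)\big)\le\sup_s\|W_s\|_2+\mathcal Nh^{1/4}|v|. \tag{15}$$
Summing the second bound in (14) gives in the same way
$$\Big|(P_h^\theta-P_h^{\theta^*})f(z)-\int_0^1E_s[f(Z_h)W_s]\,ds\Big|\le\mathcal Nh^{3/4}|v|\,\|f\|_\infty . \tag{16}$$

*Step 3: the main term.* For small $h$ we have $h\le L^{-2}$ at level $R_{k_0}$. Take $f=g_\alpha(z,\cdot)$ in (16), so that $\|f\|_\infty\le Kh^{-1/4}$.

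If $N(z)>R_{k_0}$, then $W_s=0$. Also $N(z)>h^{-a}$, so $|\mathcal I^*(z)|\le\mathcal Nh^{1/4}$. Both claims follow from (15) and (16).

Otherwise Lemma 2 gives, with $G\sim\mathsf N(0,S(z,\theta^s))$,
$$\|W_s-v\cdot\ell(z,\theta^s,G)\|_4\le Kh^{3/8}|v|,\qquad\|\xi_{\theta^s}(z,Z_h)-G\|_4\le Kh^{3/8}.$$
The definition of $\mathcal U_h$ gives $|\xi_\alpha-\xi_{\theta^s}|\le\mathcal N\sqrt h$. The map $x\mapsto h^{-1/4}\tanh(h^{1/4}x)$ is 1-Lipschitz and differs from $x$ by at most $\sqrt h|x|^3$. Moreover, $\ell$ is quadratic in $\xi$, with coefficients that are bounded by $\mathcal N$ and $\mathcal N$-Lipschitz in the parameter. Hence
$$\|g_\alpha(z,Z_h)-\ell(z,\theta^s,G)\|_2\le\mathcal N\varepsilon .$$
Finally, $\ell(z,\theta^s,G)$ is centred with covariance $\mathcal I(z,\theta^s)=\mathcal I^*(z)+O(\mathcal N\varepsilon)$. Substituting in (15) and (16) proves (12) and (11). ∎

## 6. Accuracy of the pilot

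**Lemma 5.** There is $b\ge1$ such that, w.o.p.,
$$|\tilde\theta_1-\theta_1^*|\le b\sqrt h,\qquad|\tilde\theta_2-\theta_2^*|\le b(\sqrt h+T^{-1/4}),\qquad|\tilde\theta_3-\theta_3^*|\le bh .$$

*Proof.* Put
$$(b_1,b_2,b_3)=(n,T,n/h),\qquad(\epsilon_1,\epsilon_2,\epsilon_3)=(\sqrt h,\ \sqrt h+T^{-1/4},\ h).$$
Then $\epsilon_i\to0$ and $b_i^{-1/2}T^{1/4}\le\epsilon_i$.

Write $\vartheta=\theta_i-\theta_i^*$. A function of $\theta_i$ that vanishes at $\theta_i^*$ is at most $K|\vartheta|$ times its $C^1$ norm. If its gradient also vanishes there, it is at most $K|\vartheta|^2$ times its $C^2$ norm. Both statements follow from Taylor's formula near $\theta_i^*$ and boundedness elsewhere.

Let $\mathbb Y_i=b_i^{-1}\{\mathbb H_i(\theta_i)-\mathbb H_i(\theta_i^*)\}$. We have $\xi_\theta=\xi_{\theta^*}-h^{-1/2}(0,H-H^*)$. Insert this and (5), and expand the squares:
$$\mathbb Y_i=-\frac1n\sum_j\mathcal K_i(z_{j-1},\theta)+b_i^{-1/2}\,n^{-1/2}\sum_jm_{ij}(\theta)+\mathrm{Rem}_i .$$
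The martingale differences are
$$m_{1j}=-\tfrac12\operatorname{tr}\{(C^{-1}-C^{*-1})(G_j^xG_j^{x\top}-C^*)\},$$
$$m_{2j}=(A-A^*)^\top C^{-1}G_j',\qquad m_{3j}=(0,H-H^*)^\top S^{-1}G_j .$$
Uniformly in $\theta$, the remainder is bounded by an average of a tame array times $\sqrt h|\vartheta|$ for $i=1,2$, and times $h|\vartheta|$ for $i=3$.

Apply (F2) to the remainder, and (F3) to $m_{ij}$ and $\partial_im_{ij}$. The last two terms of $\mathbb Y_i$ are then at most $K\epsilon_i|\vartheta|$ w.o.p.

Next, $\mathcal K_i$ and $\partial_i\mathcal K_i$ vanish at $\theta_i^*$. By (F3), w.o.p.,
$$\Big|n^{-1}\sum_j\mathcal K_i(z_{j-1},\theta)-\nu(\mathcal K_i)\Big|\le KT^{-1/4}|\vartheta|^2 .$$
For $i=2,3$, replacing $\tilde\theta_1$ by $\theta_1^*$ changes $\nu(\mathcal K_i)$ by at most $K|\tilde\theta_1-\theta_1^*||\vartheta|^2$. Treating $i=1$ first and using (A3), we obtain w.o.p.
$$-K|\vartheta|^2-K\epsilon_i|\vartheta|\le\mathbb Y_i\le-\tfrac\kappa2|\vartheta|^2+K\epsilon_i|\vartheta| .$$
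A maximizer therefore satisfies $|\vartheta|\le2K\epsilon_i/\kappa$.

For the posterior mean, substitute $\vartheta=\epsilon_ix$ and put $\gamma=b_i\epsilon_i^2\ge1$. On $|x|\le1$ we have $b_i\mathbb Y_i\ge-2K\gamma$. For a sufficiently large constant $x_0$ and $|x|\ge x_0$,
$$b_i\mathbb Y_i\le-\kappa\gamma|x|^2/4\le-2K\gamma-\kappa|x|^2/8 .$$
Hence the posterior mean of $|x|$ is bounded by a constant. ∎

## 7. Proof of the Theorem

### The central sequence

Put $\bar g_j=g_{\theta^*}(z_{j-1},z_j)-P_h^{\theta^*}g_{\theta^*}(z_{j-1})$, so that $\Delta_n=n^{-1/2}\sum_j\bar g_j$. These are exact martingale differences. By (5), the array $h^{-1/2}\{\bar g_j-\ell(z_{j-1},\theta^*,G_j)\}$ is tame. Thus $\bar g_j$ has bounded moments of every order, and
$$E[\bar g_j\bar g_j^\top\mid\mathcal F_{(j-1)h}]=\mathcal I^*(z_{j-1})+O(\mathcal N(z_{j-1})\sqrt h). \tag{17}$$
By (F1), both the average of (17) and $n^{-1}\sum_j\bar g_j\bar g_j^\top$ tend to $\Gamma$ in probability. The martingale central limit theorem gives $\Delta_n\Rightarrow\mathsf N(0,\Gamma)$.

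### Parts (a) and (b)

Take $b$ from Lemma 5 and use the coordinate
$$\omega=h^{-1/2}\Lambda_h(\theta-\theta^*).$$
Then $a_n^{-1}(\theta-\theta^*)=\sqrt T\omega$ and $|\theta-\theta^*|\le|\omega|$. The set $\mathcal U_h$ becomes the fixed convex set
$$\mathcal W=\{|\omega_1|\le b,\ |\omega_2|\le r_0,\ |\omega_3|\le b\}.$$
Put
$$\mathbb M_n(\omega)=n^{-1/2}\sum_j\{g_\theta(z_{j-1},z_j)-P_h^{\theta^*}g_\theta(z_{j-1})\}.$$
The array $\sup_{\mathcal W}(|g_\theta|+|\partial_\omega g_\theta|)(z_{j-1},z_j)$ is tame, because $\partial_{\omega_3}\xi_\theta=-\sqrt h\,(0,\partial_3H)$. By Burkholder's inequality and Morrey's embedding, the Hölder norm $\mathbb M_n^*=\|\mathbb M_n\|_{C^{1/2}(\mathcal W)}$ is bounded in every $L^p$.

By (11) with $\alpha=\theta$, and by (F2), the following holds w.o.p. for all $\omega\in\mathcal W$ simultaneously:
$$\Big|h^{-1/2}\Psi_n(\theta)-T^{-1/2}\mathbb M_n(\omega)+\frac1n\sum_j\mathcal I^*(z_{j-1})\,\omega\Big|\le K(h^{1/4}+|\theta-\theta^*|)|\omega| .$$
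Also $|\hat\Gamma-n^{-1}\sum_j\mathcal I^*(z_{j-1})|\le K|\tilde\theta-\theta^*|$ w.o.p. By (F1) and Lemma 5, $\hat\Gamma$ lies w.o.p. in any fixed neighbourhood of $\Gamma$.

Let $\omega^+$ be the result of applying (4) to $\omega$. There is therefore a constant $K_1$ such that, w.o.p., $|\hat\Gamma^{-1}|\le K_1$ and, for all $\omega\in\mathcal W$,
$$\big|\omega^+-T^{-1/2}\hat\Gamma^{-1}\mathbb M_n(\omega)\big|\le K_1\big(h^{1/4}+|\tilde\theta-\theta^*|+|\theta-\theta^*|\big)|\omega| . \tag{18}$$

Fix $r_1=\min\{r_0,1,1/(4K_1)\}$. Let $\Omega_n$ be the event on which the preceding bounds hold, $\omega^{(0)}\in\mathcal W$, and
$$K_1(h^{1/4}+2|\tilde\theta-\theta^*|)\le\min\Big\{\frac14,\frac{r_1}{2\sup_{\mathcal W}|\omega|}\Big\},\qquad K_1T^{-1/2}\mathbb M_n^*\le\frac{r_1}2 .$$
By Lemma 5, $\Omega_n$ holds w.o.p.

On $\Omega_n$, (18) first gives $|\omega^{(1)}|\le r_1$. It then gives, by induction for $k\ge1$,
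$$|\omega^{(k+1)}|\le\tfrac12|\omega^{(k)}|+K_1T^{-1/2}\mathbb M_n^*\le r_1 .$$
In particular, no step leaves $\Theta$. By the choice of $k_n$,
$$\sqrt T\,|\omega^{(k)}|\le1+2K_1\mathbb M_n^*\qquad\text{on }\Omega_n,\text{ for }k\ge k_n-1. \tag{19}$$
Apply (18) once more at $\omega^{(k_n-1)}=O_P(T^{-1/2})$, and use $|\mathbb M_n(\omega)-\Delta_n|\le\mathbb M_n^*|\omega|^{1/2}$. This gives $\sqrt T\omega^{(k_n)}=\Gamma^{-1}\Delta_n+o_P(1)$, which is (a).

Off $\Omega_n$, boundedness of $\Theta$ gives $|a_n^{-1}(\hat\theta_n-\theta^*)|\le K\sqrt{n/h}\le Kn$. If $T\ge n^{\epsilon_0}$, then $P(\Omega_n^c)=O(n^{-q})$ for every $q$. Together with (19), this bounds the normalized error in every $L^p$. Uniform integrability and (a) give (b).

### Part (c)

Take $\theta=\theta^*+a_nu_n$ and $\alpha=\theta^*$ in Proposition 4. Then $v=u_n/\sqrt n$ and $|v|/\sqrt h=O(T^{-1/2})$. So $\theta\in\mathcal U_h$ for large $n$, and $\varepsilon\to0$.

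Fix $z$, and let $p$ and $p^*$ be densities of $P_h^\theta(z,\cdot)$ and $P_h^{\theta^*}(z,\cdot)$ with respect to their sum. Put
$$\mathsf r=\sqrt p-\sqrt{p^*},\qquad f=v\cdot\{g_{\theta^*}(z,\cdot)-P_h^{\theta^*}g_{\theta^*}(z)\}.$$
Since $2\mathsf r\sqrt{p^*}=p-p^*-\mathsf r^2$,
$$\int\big(\mathsf r-\tfrac12f\sqrt{p^*}\big)^2=\int\mathsf r^2-\tfrac12\int f(p-p^*)+\tfrac14\int f^2p^*+\tfrac12\int f\mathsf r^2 .$$
By (12), (11) and (17), the first three terms are at most $\frac14\mathcal I^*[v]$, $-\frac12\mathcal I^*[v]$ and $\frac14\mathcal I^*[v]$ respectively, up to errors $\mathcal N\varepsilon|v|^2$. The last term is at most $\mathcal N\varepsilon|v|^2$, because $\|f\|_\infty\le Kh^{-1/4}|v|\le Kh^{1/4}$. Therefore
$$\int\big(\mathsf r-\tfrac12f\sqrt{p^*}\big)^2\le\mathcal N(z)\,\varepsilon/n . \tag{20}$$

Let $\lambda_j=\sqrt{p/p^*}-1$, evaluated at $(z_{j-1},z_j)$. By (20),
$$\sum_jE(\lambda_j-\tfrac12v\cdot\bar g_j)^2\to0 .$$
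By (20) and (17),
$$E[\lambda_j\mid\mathcal F_{(j-1)h}]=-\tfrac12\int\mathsf r^2=-\tfrac18\mathcal I^*(z_{j-1})[v]+O\big(\mathcal N(z_{j-1})\sqrt\varepsilon/n\big).$$
It follows that
$$\sum_j\lambda_j=\tfrac12u_n\cdot\Delta_n-\tfrac18\Gamma[u_n]+o_P(1),\qquad\sum_j\lambda_j^2=\tfrac14\Gamma[u_n]+o_P(1),\qquad\max_j|\lambda_j|=o_P(1).$$
The log-likelihood ratio is
$$2\sum_j\log(1+\lambda_j)=2\sum_j\lambda_j-\sum_j\lambda_j^2+o_P(1),$$
which proves (c).

### Part (d)

Let $u_n$ be bounded. By (a), (c) and Le Cam's third lemma, applied along convergent subsequences of $u_n$,
$$a_n^{-1}(\hat\theta_n-\theta^*)-u_n\Rightarrow\mathsf Z\quad\text{under }\mathbb P^n_{\theta^*+a_nu_n}.$$
Thus $\hat\theta_n$ is regular, and its risk tends to $E\mathcal L(\mathsf Z)$ uniformly on $|u|\le r$.

In a LAN experiment with information $\Gamma>0$, the limit law of every regular estimator is a convolution of $\mathsf N(0,\Gamma^{-1})$ with another law. The local asymptotic minimax risk for a symmetric bowl-shaped loss is at least $E\mathcal L(\mathsf Z)$. These are the Hájek–Le Cam theorems [VW, Theorems 3.11.2 and 3.11.5]. With (c), they prove (d). ∎

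**Remark (numerical evaluation).** Suppose $\Psi_n(\theta^{(k)})$ is computed with an error $e_{n,k}$, and $\sqrt n\max_k|e_{n,k}|\to0$ in every $L^p$. Then (a) and (b) still hold, since the only change is to add $\sqrt n\,e_{n,k}$ to $\mathbb M_n$ in (18).
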